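# Weighted and Probabilistic Iteration with Store Is Not Axiomatizable, Even for Free Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene and Elgot iteration have complete axiomatizations for nondeterministic, weighted and probabilistic programs, as long as the programs have no variables. We ask whether completeness survives the addition of an uninterpreted store. The two classical obstacles are repeated tests and idempotence of choice. Neither applies to weighted programs that are *free*, i.e. never repeat a test, and for the special case of multitape automata equivalence is decidable by the theorem of Harju and Karhumäki. We show that for free programs in general it is not even recursively enumerable. One reduction covers all nontrivial complete commutative semirings of weights. It also covers probabilistic programs of bounded expected running time, either free programs with a fair coin, or ordinary flowcharts over one unary function and one unary random test. The proof uses an unreliable counter machine that builds, in each round, the determinant that checks its next round.

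## 1 Introduction

A theory of iteration is usually judged by its completeness theorem. Kozen's axioms prove all equations between regular expressions [12], and those of Bloom and Ésik prove all equations between propositional flowcharts [3]. Goncharov and Uustalu [9] bring the two traditions together in *Kleene-iteration categories*, whose iteration operator satisfies

$$p^*=1+p;p^*,\qquad (p+q)^*=p^*;(q;p^*)^*,\qquad \frac{u;p=q;u}{u;p^*=q^*;u}\quad(u\text{ tame}).\tag{1}$$

They aim at a notion that is robust under programming features such as store. They also expect their completeness theorem to extend to probabilistic and graded semantics, where the law $p+p=p$ is dropped.

Here we ask whether these two aims can be met together. We take a very modest store, consisting of finitely many variables with the commands

$$x:=0,\qquad x:=y,\qquad x:=s(x),\qquad P(x_1,\dots,x_k),\qquad \neg P(x_1,\dots,x_k),\tag{2}$$

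where the constant $0$, the function $s$ and the tests $P$ are uninterpreted. Two obstacles to completeness for such programs are well known.

- **Repeated tests.** A Boolean test gives the same answer whenever it is applied to the same arguments. This makes equivalence undecidable even for deterministic programs [14]. The obstacle is absent for Paterson's *free* programs [16], which never repeat a test. It is also absent if every test is a fresh toss of a coin whose bias depends on the arguments.
- **Idempotence.** Multitape automata can be read as free programs with one variable per head. Under $p+p=p$ their equivalence is undecidable [10]. The obstacle is absent if runs are counted: Harju and Karhumäki [11] proved that multiplicity equivalence of multitape automata is decidable.

Weighted and probabilistic semantics thus look like the natural place for a completeness theorem with store. We prove that there is none. Each of the following relations is $\Pi^0_1$-hard, and hence has no sound and complete recursively enumerable axiomatization:

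1. equivalence of free nondeterministic programs whose runs are counted, or summed in any nontrivial complete commutative semiring (Theorem 3 and Corollary 12);
2. equivalence of free programs with a fair coin (Theorem 14);
3. equivalence of deterministic flowcharts with a single unary test, read as a coin of unknown bias (Theorem 15).

The programs in 2 and 3 terminate in bounded expected time under every interpretation, so the hardness does not come from divergence. The deterministic free case, which goes back to Paterson [14, 16], is not settled here.

The proof treats the difference of two programs as a signed sum of paths. Cancellation in this sum can forbid decrementing an empty counter. This only yields counters that may lose tokens, and control-state reachability for those is decidable [8]. To detect losses we use a determinant with rows indexed by $0,1,\dots,n-1,b$, which vanishes whenever $b<n$. All rows but the last can be expanded before $b$ is known, and the position left open fits in one variable. Expanding the determinant, however, needs reliable counters itself. We break this circle by induction: the determinant for $n$ certifies the computation that expands the determinant for $n+1$.

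**Related work.** Without store, complete axiomatizations are known for counting semantics [4] and for probabilistic regular expressions [17]. Our results are consistent with these and with [9]. Assignments were added to Kleene algebra with tests by Angus and Kozen [1]. Categorical calculi for programs with data and probabilistic choice are developed in [5, 6], in the latter with uniform iteration.

Two ingredients of our proof are borrowed. Multiplying by a factor that vanishes at an illegal step is the idea behind the Ackermann lower bound for polynomial automata [2]. Xiao and Sun [19] use such factors to prove that equivalence of higher-order recursion schemes is undecidable. Our programs have neither recursion nor arithmetic. Placing a lossy computation between a weak computation of a function and a weak computation of its inverse is Schnoebelen's technique [18]. There the final check is against a fixed number, and the problem stays decidable. What we add is a final check against an unbounded number, built by the computation itself. The induction recalls Lipton's construction of large counters from small ones [13], but here one program of fixed size handles all levels.

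**Plan of the paper.** Section 2 fixes the semantics, and Section 3 states the main theorem. Section 4 turns regular sets of instruction sequences into pairs of free programs. Section 5 chooses the regular set and proves the theorem. Section 6 derives the consequences for axiomatizability and for probabilistic programs, and Section 7 concludes. Two routine constructions are given in the appendix.

## 2 Notations and Conventions

**Weights.** Throughout, $K$ is a complete commutative semiring [7] with $0\ne1$. Thus $K$ has infinite sums, which can be regrouped freely and over which multiplication distributes. Examples are the Booleans, the may-diverge semiring $\{0,1,\infty\}$ of [9], $\mathbb N\cup\{\infty\}$, and $[0,\infty]$.

**Schemes.** A *scheme* is a finite directed multigraph with an initial vertex and a set of accepting vertices, whose edges are labelled by finite sequences of commands (2). Paths start at the initial vertex, and all variables are initially $0$. We identify the ground term $s^n(0)$ with $n$.

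Along a path every variable holds a number, so every test yields a ground literal $P(n_1,\dots,n_k)$ or $\neg P(n_1,\dots,n_k)$. We regard ground literals as commuting indeterminates. The *monomial* of a path is the product of its literals.

**Interpretations.** An *interpretation* in $K$ consists of a set $U$, an element $0\in U$, a map $s\colon U\to U$, and maps $P,\neg P\colon U^k\to K$ for each $k$-ary test symbol. It is

- *finite* if $U$ is finite;
- *Boolean* if $(P,\neg P)$ only takes the values $(1,0)$ and $(0,1)$;
- *stochastic* if $K=[0,\infty]$ and $P+\neg P=1$.

The *value* $[\![A]\!]$ of a scheme $A$ is the sum, over its accepting paths, of the values of their monomials. Under a Boolean interpretation, a *run* is a path all of whose tests succeed.

**Schemes as iteration terms.** Sets and $K$-matrices form a category with coproducts. In it, $p^*=\sum_n p^n$ satisfies (1) with all morphisms tame. Let $S$ be the set of $U$-valued stores and $Q$ the set of vertices of $A$. The edges of $A$ define an endomorphism $p$ of $\bigoplus_{q\in Q}S$, and $[\![A]\!]=i;p^*;o$, where $i$ selects the initial configuration and $o$ the accepting vertices. Equations between schemes are therefore equations between terms with a single use of iteration.

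## 3 Free Schemes and Path Equivalence

**Definition 1 (Freeness, Path Equivalence).** A scheme is *free* if no path tests the same ground atom twice, whether positively or negatively. Two schemes are *path-equivalent* if for every monomial they have equally many accepting paths with that monomial.

Path-equivalent schemes have the same value under every interpretation in every $K$. The relation only allows tests to be reordered. It never identifies two paths or discards a test.

**Example 2.** Let $a=P(x);x:=s(x)$ and $b=R(y);y:=s(y)$. The schemes given by the expressions

$$a^*;b^*\qquad\text{and}\qquad (a;b)^*;(a^*+b;b^*)$$

are free and path-equivalent. For all $m,n$, each has exactly one accepting path with monomial $P(0)\cdots P(m-1)\,R(0)\cdots R(n-1)$, and there are no other accepting paths.

Our main result says that no algorithm separates path equivalence from the crudest kind of inequivalence.

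**Theorem 3.** *From a Turing machine $M$ one can compute free schemes $A^+$ and $A^-$ with the following properties.*

1. *If $M$ does not halt on the empty input, then $A^+$ and $A^-$ are path-equivalent.*
2. *If $M$ halts on the empty input, then under some finite Boolean interpretation $A^+$ has exactly one accepting run and $A^-$ has none.*

*The variables and the test symbols do not depend on $M$.*

The proof occupies the next two sections.

## 4 Guards and Determinants

### 4.1 Instruction Words

Fix a finite set of *counters*. We use the following *instructions*:

- $\mathsf{inc}\,c$, $\mathsf{dec}\,c$ and $\mathsf{reset}\,c$, for each counter $c$;
- the *advice letters* $\mathsf{open},\mathsf{neg},\mathsf{cell},\mathsf{hole},\mathsf{next},\mathsf{close}$;
- $\mathsf{probe}$, $\mathsf{commit}$ and $\mathsf{end}$.

The first three add one to $c$, subtract one from $c$, and set $c$ to zero. The others leave the counters unchanged. A word is *legal* from given non-negative counter values if it never decrements a counter of value zero. By default all counters start at zero.

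**Definition 4 (Blocks, Well-Formed Words).** A *block* is a word in

$$\mathsf{open}\;(\varepsilon+\mathsf{neg})\;(\mathsf{cell}^*\,\mathsf{next})^*\;\mathsf{hole}\;\mathsf{next}\;(\mathsf{cell}^*\,\mathsf{next})^*\;\mathsf{close}.$$

Its *sign* is $-1$ if it contains $\mathsf{neg}$, and $+1$ otherwise. Its *slots* are the successive factors $\mathsf{cell}^e\,\mathsf{next}$ and $\mathsf{hole}\,\mathsf{next}$, numbered from $0$. The former has *exponent* $e$, and the latter is the *hole*.

A word is *well-formed* if it has the form

$$w=u_0\;\mathsf{commit}\;u_1\;\mathsf{commit}\cdots\mathsf{commit}\;u_m\;\mathsf{end}\qquad(m\ge1),\tag{3}$$

where no $u_i$ contains $\mathsf{commit}$ or $\mathsf{end}$, and the following holds. Let $a_i$ be the subsequence of advice letters in $u_i$, and $b_i$ the number of probes in $u_i$. Then each $a_i$ is a concatenation of blocks, $a_m$ is empty, and $b_0=0$.

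The well-formed words form a regular set.

### 4.2 From Instruction Words to Schemes

Let $L$ be a regular set of well-formed words. Take a partial deterministic automaton for $L$ in which every transition lies on an accepting path. We define schemes $A^+_L$ and $A^-_L$ that differ only in their accepting vertices.

The variables are $t,r,r',y,z,z',h,h'$, together with $c^+$ and $c^-$ for each counter $c$. The test symbols are a unary $C_\iota$ for each instruction $\iota$, a binary $G$, and a ternary $D$.

A vertex is a triple consisting of an automaton state, a *sign* $\pm$, and a *mode*, which is *waiting*, *active* or *done*. The initial vertex has the initial state, sign $+$ and mode waiting. A vertex is accepting in $A^\sigma_L$ if its state is final and its sign is $\sigma$.

An automaton transition on $\iota$ gives rise to edges labelled

$$C_\iota(t);\ \textit{body};\ t:=s(t)$$

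according to the following table. Sign and mode are unchanged unless stated otherwise. An advice letter read in a mode not listed for it gives one edge with empty body.

| Instruction | Mode | Body and effect |
|---|---|---|
| $\mathsf{inc}\,c$ | any | $c^+:=s(c^+)$ |
| $\mathsf{reset}\,c$ | any | $c^+:=0;\ c^-:=0$ |
| $\mathsf{dec}\,c$, first edge | any | $G(t,c^+);\ c^-:=s(c^-)$ |
| $\mathsf{dec}\,c$, second edge | any | $G(t,c^-);\ c^-:=s(c^-)$; flip the sign |
| $\mathsf{open}$ | waiting | two edges: stay waiting, or become active |
| $\mathsf{neg}$ | active | flip the sign |
| $\mathsf{cell}$ | active | $D(r,z,y);\ z:=s(z)$ |
| $\mathsf{hole}$ | active | $h:=y$ |
| $\mathsf{next}$ | active | $y:=s(y);\ z:=0$ |
| $\mathsf{close}$ | active | become done |
| $\mathsf{probe}$ | any | $D(r',z',h');\ z':=s(z')$ |
| $\mathsf{commit}$ | done (no edge otherwise) | $r':=r;\ h':=h;\ r:=s(r);\ y:=0;\ z:=0;\ z':=0$; become waiting |
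| $\mathsf{end}$ | any | empty |

Call the sequence of instructions along a path its *control word*. It can be read off the $C$-atoms of the path's monomial. For $w\in L$, let $V(w)$ be the sum of the monomials of the finitely many paths with control word $w$, each taken with its final sign. This is a polynomial over $\mathbb Z$, and

$$A_L^+\text{ and }A_L^-\text{ are path-equivalent}\iff V(w)=0\text{ for all }w\in L.\tag{4}$$

To compute $V(w)$, note that the values of $t$, $c^+$ and $c^-$ depend only on the control word. Write $w=w_0w_1\cdots$, and let $c^\pm_t$ be the value of $c^\pm$ just before $w_t$. Put

$$\Gamma(w)=\prod_{t,c\,:\ w_t=\mathsf{dec}\,c}\bigl(G(t,c^+_t)-G(t,c^-_t)\bigr),\qquad d_i(e,l)=\prod_{k<e}D(i,k,l).$$

A block with sign $\sigma$, hole $j$ and exponents $e_l$ has the *term*

$$\sigma\cdot d_i(b,j)\prod_{l\ne j}d_i(e_l,l).$$

For a concatenation of blocks $a$, let $\Phi_i(a,b)$ be the sum of the terms of its blocks.

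**Lemma 5.** *The schemes $A^\pm_L$ are free. For every $w\in L$, written as in (3),*

$$V(w)=\Bigl(\prod_{t<|w|}C_{w_t}(t)\Bigr)\cdot\Gamma(w)\cdot\prod_{i<m}\Phi_i(a_i,b_{i+1}).\tag{5}$$

*Moreover, $\Gamma(w)\neq0$ iff $w$ is legal.*

*Proof.* A path with control word $w$ is active in exactly one block of each $u_i$ with $i<m$. It is active in at most one because only $\mathsf{commit}$ restores the mode waiting, and in at least one because $\mathsf{commit}$ needs the mode done. Such a path is therefore given by independent choices of an edge at each $\mathsf{dec}$ and of a block in each $a_i$, $i<m$. Summing over the first kind of choice gives $\Gamma(w)$.

During $u_i$ we have $r=i$, and $y=z=0$ when the chosen block opens. The block contributes its sign, tests the atoms of $d_i(e_l,l)$ for each slot $l$ other than its hole $j$, and sets $h=j$. During $u_{i+1}$ we then have $r'=i$ and $h'=j$, while $z'$ counts the probes. So the probes of $u_{i+1}$ test the atoms of $d_i(b_{i+1},j)$. Summing over the blocks gives $\Phi_i(a_i,b_{i+1})$, which proves (5).

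For freeness, observe that the control word of any nonempty path is a prefix of a word of $L$. The $C$-atoms and $G$-atoms on the path are distinguished by $t$. The $D$-atoms with first argument $i$ come from one block of $u_i$ and from the probes of $u_{i+1}$. They are distinct by the description just given, since the hole contains no cells.

Finally, $c^+-c^-$ is the value of the counter $c$. So a factor of $\Gamma(w)$ vanishes exactly when a counter of value zero is decremented. ∎

### 4.3 Advice That Enforces a Lower Bound

**Definition 6 (Determinant Advice).** The word $F_n$ contains one block for each permutation $\pi$ of $\{0,\dots,n\}$, in lexicographic order. This block has sign $\operatorname{sgn}\pi$, slots $0,\dots,n$, hole $\pi^{-1}(n)$, and exponent $\pi(l)$ in every other slot $l$.

**Example 7.** We have

$$F_1=\mathsf{open}\ \mathsf{next}\ \mathsf{hole}\ \mathsf{next}\ \mathsf{close}\ \ \mathsf{open}\ \mathsf{neg}\ \mathsf{hole}\ \mathsf{next}\ \mathsf{next}\ \mathsf{close}.$$

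Hence $\Phi_i(F_1,b)=d_i(b,1)-d_i(b,0)$, which vanishes exactly for $b=0$.

**Lemma 8.** *Let $(k_0,\dots,k_n)=(0,1,\dots,n-1,b)$. Then*

$$\Phi_i(F_n,b)=\det\bigl(d_i(k_\rho,l)\bigr)_{0\le\rho,l\le n}.$$

*In particular, $\Phi_i(F_n,b)=0$ for $b<n$.*

*Proof.* The block of $\pi$ has the term $\operatorname{sgn}\pi\cdot\prod_l d_i(k_{\pi(l)},l)$, so the sum is the Leibniz expansion. If $b<n$, rows $b$ and $n$ coincide. ∎

Thus, once the advice $F_n$ has been issued in $u_i$, every word with fewer than $n$ probes in $u_{i+1}$ has $V(w)=0$. By (5), this holds whatever else happens in $u_{i+1}$, and in particular whatever advice is issued there.

## 5 A Computation That Certifies Itself

Fix a Turing machine $M$, run on the empty input, and put $T_n=2^{2^n}$. We define a regular set $L$ whose words describe rounds $n=n_0,n_0+1,\dots$. Round $n$ creates $T_n$ tokens, uses them to issue $F_{n+1}$, and converts them into $n$ probes.

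### 5.1 Conservative Machines

A *conservative machine* has finitely many counters and states, an initial state, and two final states $\mathit{again}$ and $\mathit{stop}$. Each non-final state carries one command of one of the following forms:

- emit an advice letter and go to $q$;
- if $c>0$, move a token from $c$ to $c'$ and go to $q$; otherwise go to $q'$.

Such a machine is deterministic and preserves the total number of tokens.

**Lemma 9.** *From $M$ one can compute a number $n_0\ge1$ and a conservative machine $\mathcal C$, whose set of counters contains a counter $B$ and does not depend on $M$, with the following property. Let $n\ge n_0$, and start $\mathcal C$ with $T_n$ tokens in $B$ and none elsewhere. Then $\mathcal C$ terminates with all tokens in $B$, and:*

- *if $M$ does not halt within $n$ steps, $\mathcal C$ emits $F_{n+1}$ and ends in $\mathit{again}$;*
- *otherwise, $\mathcal C$ emits nothing and ends in $\mathit{stop}$.*

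This is the usual simulation of a space-bounded Turing machine by counters; see Appendix I.

Label the transition graph of $\mathcal C$ by instruction words as follows. An emission is labelled by its letter, the branch $c>0$ by $\mathsf{dec}\,c\ \mathsf{inc}\,c'$, and the branch $c=0$ by $\mathsf{reset}\,c$. For $v\in\{\mathit{again},\mathit{stop}\}$, let $\mathrm{Sim}_v$ consist of the labels of all paths from the initial state to $v$, each prefixed by resets of all counters of $\mathcal C$ other than $B$. This is a regular set. A word in it may take a zero branch wrongly, but it then destroys tokens.

### 5.2 Rounds

Add three fresh counters $N,X,Z$. For distinct counters $c,d$ other than $Z$, and for $e\in\{\varepsilon,\mathsf{probe}\}$, define the regular sets

$$
\begin{aligned}
\mathrm{Dbl}(d)&=\mathsf{reset}\,Z\ (\mathsf{dec}\,d\ \mathsf{inc}\,Z\ \mathsf{inc}\,Z)^*\ \mathsf{reset}\,d\ (\mathsf{dec}\,Z\ \mathsf{inc}\,d)^*,\\
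\mathrm{Half}(d)&=\mathsf{reset}\,Z\ (\mathsf{dec}\,d\ \mathsf{dec}\,d\ \mathsf{inc}\,Z)^*\ \mathsf{reset}\,d\ (\mathsf{dec}\,Z\ \mathsf{inc}\,d)^*,\\
\mathrm{Exp}(c,d)&=\mathsf{reset}\,d\ \mathsf{inc}\,d\ \bigl(\mathsf{dec}\,c\ \mathrm{Dbl}(d)\bigr)^*,\\
\mathrm{Log}_e(d,c)&=\mathsf{reset}\,c\ \bigl(\mathrm{Half}(d)\ \mathsf{inc}\,c\ e\bigr)^*\ \mathsf{dec}\,d,\\
\mathrm{Round}_v&=\mathrm{Exp}(N,X)\ \mathrm{Exp}(X,B)\ \mathrm{Sim}_v\ \mathrm{Log}_\varepsilon(B,X)\ \mathrm{Log}_{\mathsf{probe}}(X,N).
\end{aligned}
$$

**Lemma 10.** *Let $n\ge n_0$, and fix non-negative counter values with $N=n$.*

1. *Suppose that $u\in\mathrm{Round}_v$ is legal from these values and contains at least $n$ probes. Then it contains exactly $n$ probes and ends with $N=n$. Moreover, $v$ and the advice in $u$ are the final state and the output of $\mathcal C$ on $T_n$ tokens.*
2. *Such a word $u$ exists for some $v$.*

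*Proof.* A legal word of $\mathrm{Dbl}(d)$ at most doubles $d$, and some legal word doubles it exactly. Hence a legal word of $\mathrm{Exp}(c,d)$, started with $c=k$, ends with $d\le2^k$, and equality is attainable.

Similarly, a legal word of $\mathrm{Half}(d)$ leaves at most half of $d$, and exactly half is attainable if $d$ is even. Consider a legal word of $\mathrm{Log}_e(d,c)$ that starts with $d=k$ and makes $b$ passes through the outer loop. It ends with $c=b$, and its last instruction forces $2^b\le k$. If $k=2^b$, then $b$ passes are attainable.

For (1), let $u$ contain $b\ge n$ probes. Let $B_{\rm in}$ and $B_{\rm out}$ be the values of $B$ before and after its factor from $\mathrm{Sim}_v$. After the initial resets of that factor, the counters of $\mathcal C$ hold $B_{\rm in}$ tokens in total, and no simulated command increases this total. Therefore

$$T_n\le T_b\le B_{\rm out}\le B_{\rm in}\le T_n.$$

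So $b=n$, which is also the final value of $N$, and no token was destroyed in the simulation. Every zero branch was thus taken on an empty counter. By legality, every other branch was taken on a nonempty counter. The factor from $\mathrm{Sim}_v$ therefore follows the actual computation of $\mathcal C$ on $T_n$ tokens.

For (2), use the exact words for $\mathrm{Exp}$ and $\mathrm{Log}$ and the actual computation of $\mathcal C$, which returns all tokens to $B$. ∎

### 5.3 The Reduction

Let $L$ be the set of well-formed words in

$$(\mathsf{inc}\,N)^{n_0}\ F_{n_0}\ \mathsf{commit}\ \bigl(\mathrm{Round}_{\mathit{again}}\ \mathsf{inc}\,N\ \mathsf{commit}\bigr)^*\ \mathrm{Round}_{\mathit{stop}}\ \mathsf{end}.$$

It is regular and computable from $M$. Call a word $w\in L$, written as in (3), *faithful* if it is legal and

$$a_i=F_{n_0+i},\qquad b_{i+1}=n_0+i\qquad\text{for all }i<m.$$

**Proposition 11.** *If $V(w)\ne0$ for some $w\in L$, then $M$ halts. If $M$ halts, then $L$ contains a faithful word.*

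*Proof.* Let $V(w)\ne0$. By Lemma 5, $w$ is legal and $\Phi_i(a_i,b_{i+1})\ne0$ for all $i<m$. We show by induction on $i<m$ that

$$a_i=F_{n_0+i},\quad\text{and}\quad N=n_0+i\text{ at the start of }u_{i+1}.\tag{6}$$

For $i=0$ this holds by the definition of $L$. Assume (6) for $i$, and put $n=n_0+i$. Since $\Phi_i(F_n,b_{i+1})\ne0$, Lemma 8 gives $b_{i+1}\ge n$. So Lemma 10(1) applies to the round in $u_{i+1}$.

If $i+1<m$, this round belongs to $\mathrm{Round}_{\mathit{again}}$. By Lemma 9 its advice is $F_{n+1}$, and the subsequent $\mathsf{inc}\,N$ leaves $N=n+1$. This is (6) for $i+1$. If $i+1=m$, the round belongs to $\mathrm{Round}_{\mathit{stop}}$, and by Lemma 9 the machine $M$ halts within $n$ steps.

Conversely, suppose that $M$ halts. Let $n_1\ge n_0$ be least such that it halts within $n_1$ steps. The rounds supplied by Lemma 10(2) for $n=n_0,\dots,n_1$ assemble into a faithful word. ∎

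*Proof of Theorem 3.* Take $A^\pm=A^\pm_L$. These schemes are free by Lemma 5. If $M$ does not halt, they are path-equivalent by Proposition 11 and (4).

Suppose that $M$ halts, and let $w$ be faithful. Let $\gamma$ be the path with control word $w$ that takes the first edge at every $\mathsf{dec}$ and chooses the block of the identity permutation in every $a_i$, $i<m$. Its sign is $+$.

Take $U=\{0,\dots,|w|\}$ with $s(k)=\min(k+1,|w|)$, and declare true exactly the atoms tested on $\gamma$. Each edge raises the largest value of a variable by at most one, so the truncation of $s$ has no effect during the first $|w|$ edges.

Consider any accepting run of either scheme.

- The tests $C_\iota(t)$ force its control word to be $w$.
- At each $\mathsf{dec}\,c$ we have $c^-_t\ne c^+_t$, so $G(t,c^-_t)$ is false and the run takes the first edge.
- For $i<m$ and $l\le n_0+i$, the atom $D(i,k,l)$ is true iff $k<l$. The block of $\pi$, together with the following $n_0+i$ probes, tests the atoms of $d_i(\pi(l),l)$ for every $l$. These all hold only if $\pi(l)\le l$ for every $l$, that is, only if $\pi$ is the identity.

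Hence the run is $\gamma$, which is accepting in $A^+$ and not in $A^-$. ∎

## 6 Incompleteness and Probabilistic Iteration

**Corollary 12.** *Let $E$ be a set of equations between free schemes that contains all path equivalences and is sound for the finite Boolean interpretations in some $K$. Then $E$ is $\Pi^0_1$-hard, and so not recursively enumerable.*

*Proof.* By Theorem 3 and $0\ne1$, the equation $A^+=A^-$ belongs to $E$ iff $M$ does not halt. ∎

This applies to path equivalence itself. It also applies to validity in any class of interpretations that includes the finite Boolean ones for some $K$. For $K=\mathbb N\cup\{\infty\}$, it shows that the Harju–Karhumäki theorem does not extend from multitape automata to free schemes. In none of these cases can the laws (1) be completed by a recursively enumerable set of sound axioms and finitary rules.

We now replace weighted choice by ordinary probabilistic control.

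**Definition 13 (Probabilistic Flowchart).** A *probabilistic flowchart* is a scheme in which each vertex is one of the following:

- a terminal vertex, which is accepting or rejecting;
- an assignment, with one outgoing edge;
- a test, with two outgoing edges labelled $P(\vec x)$ and $\neg P(\vec x)$;
- a fair coin, with two unlabelled outgoing edges of weight $1/2$.

Only terminal vertices may accept. Under a stochastic interpretation, the value of the flowchart, with the coin weights included, is its acceptance probability. The flowchart is *deterministic* if it has no coin. It is *prompt* if there is a constant $\ell$ such that, under every stochastic interpretation and from every configuration, it terminates within $\ell$ steps with probability at least $1/2$.

A prompt flowchart has expected running time at most $2\ell$.

**Theorem 14.** *Equality of acceptance probabilities of free, prompt probabilistic flowcharts is $\Pi^0_1$-hard. This holds over Boolean and over stochastic interpretations, whether or not they are required to be finite.*

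*Proof.* Choose $k\ge1$ such that $2^k$ is at least twice the largest out-degree in $A^\pm$. Replace each vertex that has outgoing edges by a complete binary tree of coins of depth $k$. Attach its edges to distinct leaves, and let the remaining leaves reject. Expand each edge into its assignments and tests, where a failed test leads to rejection. Vertices without outgoing edges become terminal.

The resulting flowcharts $B^\pm$ are free. They are prompt because at least half of the leaves of each tree reject. Their accepting paths correspond bijectively to those of $A^\pm$, and a path with control word $w$ acquires the extra weight $2^{-k|w|}$. This weight is determined by the path's monomial.

If $M$ does not halt, $B^+$ and $B^-$ therefore agree under every stochastic interpretation. If $M$ halts, then under the interpretation of Theorem 3 the flowchart $B^+$ accepts with positive probability and $B^-$ never accepts. ∎

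When tests are random, we can dispense with the coin and with all but one test symbol.

**Theorem 15.** *Equality of acceptance probabilities under all stochastic interpretations, or under all finite ones, is $\Pi^0_1$-hard for prompt deterministic flowcharts over $0$, $s$ and a single unary test symbol, with a fixed number of variables.*

*Proof.* Modify $B^\pm$ in two ways. First, delete all arguments of $G$ and $D$ except the last. Second, replace each coin by two successive tests $R(o)$, where $R$ is a new test symbol and $o$ is a new variable that is never assigned. The outcomes (true, false) and (false, true) select the two branches of the coin, and the other outcomes reject.

The new flowcharts are deterministic and have only unary tests. If $\theta$ is the bias of $R(0)$, each former coin rejects with probability $1-2\theta(1-\theta)\ge1/2$, so they are prompt. A path with control word $w$ now carries the extra weight $(\theta(1-\theta))^{k|w|}$. Deleting arguments sends equal monomials to equal monomials. So if $M$ does not halt, the two flowcharts agree under every stochastic interpretation.

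Suppose that $M$ halts, and let $w$ be faithful. Interpret $U$, $s$ and the $C_\iota$ as in the proof of Theorem 3. Put $\theta=1/2$ and $G(j)=D(j)=1/(j+2)$. Only paths with control word $w$ can be accepted with positive probability. By (5) and Lemma 8, the difference of the acceptance probabilities is

$$4^{-k|w|}\prod_{t,c\,:\ w_t=\mathsf{dec}\,c}\bigl(G(c_t^+)-G(c_t^-)\bigr)\ \prod_{i<m}\det\bigl(D(l)^\rho\bigr)_{0\le\rho,l\le n_0+i}.$$

The first product is nonzero because $w$ is legal and $G$ is injective. The second is a product of Vandermonde determinants with distinct nodes, so it is nonzero as well.

It remains to merge the unary test symbols into one, which is done in Appendix II. ∎

For prompt flowcharts with a given constant $\ell$, the lower bound of Theorem 15 is tight. Every stochastic interpretation can be pulled back to the ground terms. The paths of length at most $\ell n$ then give a computable polynomial in finitely many biases, which approximates the acceptance probability within $2^{-n}$. Two flowcharts thus differ under some stochastic interpretation iff, for some $n$, their polynomials differ by more than $2^{1-n}$ at a rational point of the unit cube. This condition is recursively enumerable.

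## 7 Conclusions and Further Work

Counting and probabilistic semantics remove the two classical obstacles to axiomatizing iteration with store, but they bring a third: cancellation between paths. We showed that cancellation alone makes the equational theory $\Pi^0_1$-hard. This happens for free programs, with one unary function, a fixed number of variables and no recursion. In the probabilistic case it happens with bounded expected running time. A completeness theorem for weighted or probabilistic Kleene-iteration categories with store must therefore restrict the use of variables further, or use rules that are not effective.

Paterson's problem for *deterministic* free schemes under Boolean interpretations is not resolved by our argument. The choice of a block in $F_n$ must leave no record among the tested atoms, since otherwise the terms of the determinant would not cancel. A coin makes such a choice, and a deterministic test does not. Theorem 14 does show that no decision method for deterministic free schemes can extend to fair coins. It would also be useful to know which restrictions on resetting and copying variables restore decidability between multitape automata and the schemes used here.

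## Appendix: Selected Proof Details

### I. Proof of Lemma 9

The machine $\mathcal C$ has the counters $B,Y_1,Y_2,Y_3,Y_4$ and uses $B$ as a pool of spare tokens. It works in three stages.

*(Recovering $n$)* Consider the following loop, started with $Y_1=2^k$ and $Y_2=Y_3=0$.

1. Move one token from $Y_1$ to $B$. If $Y_1$ is now empty, exit. Otherwise move one token from $Y_1$ to $Y_3$.
2. While $Y_1$ is nonempty, move one of its tokens to $B$ and one to $Y_3$.
3. Move one token from $B$ to $Y_2$, move all of $Y_3$ to $Y_1$, and repeat.

Each full pass halves $Y_1$ and increments $Y_2$. Step 3 finds $B$ nonempty because of step 1. The loop therefore exits with $Y_2=k$ and $Y_1=Y_3=0$.

The machine moves all of $B$ to $Y_1$, runs the loop, moves all of $Y_2$ to $Y_1$, and runs the loop again. This leaves $Y_2=n$ and all other tokens in $B$.

*(Producing the output)* From $M$ we construct a Turing machine $M'$ with one work tape and a write-only output. Given $n\ge1$ in unary, $M'$ simulates $M$ for $n$ steps. If $M$ has halted, $M'$ answers $\mathit{stop}$. Otherwise it enumerates the permutations of $\{0,\dots,n+1\}$, emits their blocks, and answers $\mathit{again}$. A permutation written in unary takes $O(n^2)$ cells, and its sign and lexicographic successor can be computed in that space. So $M'$ uses at most $\kappa n^2$ cells, for a constant $\kappa$ computable from $M$.

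Simulate $M'$ by counters in the standard way [15]. The two halves of the tape are stored as numbers in a fixed base, with the blank as digit $0$. A third counter is used to multiply and divide by that base, and $Y_2$ supplies the input. All four counters stay below $2^{\kappa'n^2}$, for a computable $\kappa'$.

Choose $n_0\ge1$ such that $4\cdot2^{\kappa'n^2}\le T_n$ for all $n\ge n_0$. Implement each increment by taking a token from $B$, and each decrement by returning one. By the choice of $n_0$, the pool is never empty when a token is needed.

*(Returning the tokens)* Finally, $\mathcal C$ moves the contents of $Y_1,\dots,Y_4$ to $B$ and enters the final state named by the answer of $M'$. ∎

### II. A Single Test Symbol in Theorem 15

Let the unary test symbols be $P_0,\dots,P_{p-1}$. Take a new variable $x'$ and a single unary symbol $P$. Replace each assignment $x:=s(x)$ by $p$ copies of itself. Replace each test of $P_j(x)$ by the assignment $x':=x$, then $j$ copies of $x':=s(x')$, then a test of $P(x')$. This preserves determinism and promptness.

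Under an interpretation $(U,0,s,P)$, the new flowchart accepts with the same probability as the old one does under $(U,0,s^p,(P\circ s^j)_{j<p})$.

Conversely, given an old interpretation $(U,0,s,(P_j)_{j<p})$, take the set $U\times\{0,\dots,p-1\}$ with constant $(0,0)$ and

$$s(u,j)=(u,j+1)\ \ (j<p-1),\qquad s(u,p-1)=(s(u),0),\qquad P(u,j)=P_j(u).$$

Under this interpretation, the new flowchart accepts with the same probability as the old one does under the given interpretation.

Both translations preserve finiteness. So two old flowcharts agree under all stochastic interpretations, or under all finite ones, iff the corresponding new flowcharts do. ∎
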